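\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\io}{\quad\text{i.o.}}
\newcommand{\as}{\qquad\text{a.s.}}

\keywords{Elephant random walk; Center of mass; Integral tests; Rate of escape; Local limit theorem; Step-reinforced random walk}

\begin{document}
\title[Envelopes of the center of mass]{On the envelopes of the center of mass of the elephant random walk}
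\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large and how small the center of mass of the elephant random walk can be, in every dimension. In the diffusive and critical regimes, we give necessary and sufficient integral tests for its upper and lower envelopes, and we prove a local limit theorem. In the superdiffusive regime, we give integral tests for its fluctuations. In particular, the center of mass is recurrent if and only if $d=1$ and $p\leq 3/4$. Finally, for $d\geq2$, we show that the rate of escape found in the diffusive regime is a lower bound for every genuinely $d$-dimensional step-reinforced random walk, with no moment or lattice assumption. The case without reinforcement proves a conjecture of Lo and Wade in a sharp form.
\end{abstract}
\maketitle

\section{Introduction}

Given a random walk $S_n=X_1+\cdots+X_n$ in $\dR^d$, its center of mass is the process
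\begin{equation}
G_n=\frac{1}{n}Y_n \qquad\text{where}\qquad Y_n=\sum_{k=1}^n S_k.
\end{equation}
Erd\H{o}s asked whether $(G_n)$ keeps coming back near the origin. For the simple random walk, Grill \cite{Grill} showed that it does if and only if $d=1$, and gave an integral test for the rate of escape. Lo and Wade \cite{LoWade} considered independent and identically distributed lattice increments with finite variance. They proved a local limit theorem and, for centered non-degenerate walks with $d\geq2$, that $\log\|G_n\|/\log n$ tends to $1/2$. They conjectured that
\begin{equation}
\label{LW}
\liminf_{n\to\infty}\frac{\log\|G_n\|}{\log n}\geq\frac12 \as
\end{equation}
for every step distribution whose support is not contained in a one-dimensional subspace.

\medskip
Our main object is the elephant random walk (ERW), due to Sch\"utz and Trimper \cite{ST} on $\dZ$ and to Bercu and Laulin \cite{BL19} on $\dZ^d$. Its first step $X_1$ is uniform among the $2d$ unit vectors $\pm e_1,\ldots,\pm e_d$. At time $k\geq2$, an index $U_k$ is drawn uniformly in $\{1,\ldots,k-1\}$, independently of the past. The step $X_k$ equals $X_{U_k}$ with probability $p$, and is otherwise uniform among the other $2d-1$ unit vectors. With $\cF_n=\sigma(X_1,\ldots,X_n)$, one has
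\begin{equation}
\label{DRIFT}
\dE[X_{n+1}|\cF_n]=\frac{a}{n}S_n \qquad\text{where}\qquad a=\frac{2dp-1}{2d-1}.
\end{equation}
The walk is called diffusive, critical or superdiffusive according as $a<1/2$, $a=1/2$ or $a>1/2$. The value $a=1/2$ corresponds to $p_d=(2d+1)/(4d)$, and $a=0$ to the simple random walk.

\medskip
The center of mass of the ERW (CMERW) was first studied by Bercu and Laulin \cite{BL21}. They obtained strong laws in the three regimes, asymptotic normality for $p\leq p_d$, the law of iterated logarithm for $p=p_d$ and, for $p<p_d$, the bound
\begin{equation}
\label{BLLIL}
\limsup_{n\to\infty}\frac{\|G_n\|^2}{2n\log\log n}\leq\frac{(\sqrt3+\sqrt{1-2a})^2}{3(a+1)^2(1-2a)d} \as
\end{equation}
The exact value of this limit superior was found by Zhang \cite{Zhang} from a strong Gaussian approximation, and also by Hu, Wang and Dong \cite{HWD} for $d=1$. Zhang proved as well a Chung-type law for the running maximum. For the position $S_n$, recurrence and transience were settled by Qin \cite{Qin}, see also \cite{CL}, and local estimates are the subject of \cite{MT}, \cite{PQ}, \cite{TV}. For the CMERW with $a\neq0$, we know of no integral test, no local limit theorem and no classification of recurrence. Nor do we know of a proof of \eqref{LW}. This paper provides all four.

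\medskip
Our strategy is the following. The upper envelopes come from Zhang's approximation and an analysis of the approximating process. That approximation is too coarse for several of the lower envelopes. Indeed, the relevant values of $\|G_n\|$ are of order $n^{-1/2}$ up to logarithms when $d=1$, and of order $\sqrt n/\log\log n$ in the critical planar case. We use instead a conditional local limit theorem for the pair $(S_n,Y_n)$, which allows us to count the entrances of $Y_n$ into a ball. For arbitrary step distributions, we prove that each coordinate of $Y_n$ crosses a given level a bounded number of times on average between times $n$ and $2n$. The path of $Y_n$ therefore has controlled length in every cube, and an independent random translation is unlikely to bring it near the origin.

Two ideas are borrowed. The first is to condition on all the steps except those which are never remembered. It rests on K\"ursten's tree representation \cite{Kursten} and was used by Peres and Qin \cite{PQ} to bound transition probabilities. The second is to bound the sign changes of an integrated walk by permuting its steps, as S\"oze \cite{Soze} did for exchangeable increments. Reinforced increments are not exchangeable, and we give a direct proof of the crossing bound that we need.

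\medskip
Section \ref{S-MR} states the results, regime by regime and then for arbitrary step distributions. Section \ref{S-LL} develops the local limit approach. Appendix \ref{A-K} recalls the known theorems that we use, and Appendices \ref{A-U}, \ref{A-L} and \ref{A-LLT} contain the remaining proofs.

\section{Main results}
\label{S-MR}

Throughout, $(\phi_n)$ is a positive nondecreasing sequence and $(\psi_n)$ is a positive nonincreasing sequence, both deterministic. We write i.o.\ for infinitely often. We set
\begin{equation}
\sigma^2=\frac{2}{3(1-2a)(2-a)d},\qquad \sigma^2=\frac{4}{9d},\qquad \sigma^2=\frac{2}{3(2a-1)(a+1)d}
\end{equation}
in the diffusive, critical and superdiffusive regimes respectively, and we denote by $f_v$ the density of $\cN(0,vI_d)$. The sum of the coordinates of $S_n$ has the parity of $n$, and that of $Y_n$ has the parity of $n(n+1)/2$. Points $x,y\in\dZ^d$ with these respective parities are called admissible.

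\subsection{The diffusive regime}
Let $0\leq p<p_d$. We begin with the upper envelope.

\begin{thm}
\label{T-UD}
For every $d\geq1$, almost surely,
\begin{equation}
\label{UD}
\|G_n\|\geq\sigma\sqrt n\,\phi_n\io \iff \sum_{n}\frac{\phi_n^{d-1}}{n}\,e^{-\phi_n^2/2}=\infty.
\end{equation}
\end{thm}

\begin{rem}
The limit superior in \eqref{BLLIL} is thus $\sigma^2$, as in \cite{Zhang}, and the test gives all further terms. For instance,
$$
\limsup_{n\to\infty}\frac{1}{\log\log\log n}\Bigl(\frac{\|G_n\|^2}{\sigma^2n}-2\log\log n\Bigr)=d+1 \as
$$
The corresponding constant for Brownian motion is $d+2$.
\end{rem}

\noindent
The test for the lower envelope does not depend on the memory parameter.

\begin{thm}
\label{T-LD}
Almost surely,
\begin{align}
|G_n|\leq\frac{\psi_n}{\sqrt n}\io &\iff \sum_n\frac{\psi_n}{n}=\infty &&\text{if } d=1,\\
\label{LD2}
\|G_n\|\leq\sqrt n\,\psi_n\io &\iff \sum_n\frac{\psi_n^{d-1}}{n}=\infty &&\text{if } d\geq2.
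\end{align}
\end{thm}

\noindent
The asymptotic normality of \cite{BL21} also holds in local form.

\begin{thm}
\label{T-LLD}
Uniformly over admissible $y$, as $n\to\infty$,
\begin{equation}
n^{3d/2}\,\dP(nG_n=y)=2f_{\sigma^2}\bigl(y/n^{3/2}\bigr)+o(1).
\end{equation}
\end{thm}

\subsection{The critical regime}
Let $p=p_d$. The power of $\phi_n$ in the upper test is now $d$.

\begin{thm}
\label{T-UC}
For every $d\geq1$, almost surely,
\begin{equation}
\|G_n\|\geq\sigma\sqrt{n\log n}\,\phi_n\io \iff \sum_{n}\frac{\phi_n^{d}}{n\log n}\,e^{-\phi_n^2/2}=\infty.
\end{equation}
\end{thm}

\noindent
The lower envelope has three different scales, depending on the dimension.

\begin{thm}
\label{T-LC}
Almost surely,
\begin{align}
|G_n|\leq\frac{\psi_n}{\sqrt n}\io &\iff \sum_n\frac{\psi_n}{n\sqrt{\log n}}=\infty &&\text{if } d=1,\\
\|G_n\|\leq\sqrt n\,\psi_n\io &\iff \sum_n\frac{\psi_n}{n\log n}=\infty &&\text{if } d=2,\\
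\label{LC3}
\|G_n\|\leq\sqrt{n\log n}\,\psi_n\io &\iff \sum_n\frac{\psi_n^{d-2}}{n\log n}=\infty &&\text{if } d\geq3.
\end{align}
\end{thm}

\begin{rem}
In the plane, $\|G_n\|$ eventually exceeds $\sqrt n/(\log\log n)^\alpha$ if and only if $\alpha>1$. In the diffusive regime, the same holds with $\log n$ in place of $\log\log n$.
\end{rem}

\begin{thm}
\label{T-LLC}
Uniformly over admissible $y$, as $n\to\infty$,
\begin{equation}
(n^3\log n)^{d/2}\,\dP(nG_n=y)=2f_{\sigma^2}\bigl(y/\sqrt{n^3\log n}\bigr)+o(1).
\end{equation}
\end{thm}

\subsection{The superdiffusive regime}
Let $p_d<p<1$. It is known that $G_n/n^a$ converges a.s.\ to a random vector $G$ \cite{BL21}, and that $G\neq0$ a.s.\ \cite[Theorem 3.2]{Zhang}. Both envelopes of $\|G_n\|$ are therefore equivalent to $n^a\|G\|$, and we turn to the fluctuations.

\begin{thm}
\label{T-S}
The test \eqref{UD} for $d\geq1$ and the test \eqref{LD2} for $d\geq2$ hold with $G_n$ replaced by $G_n-n^aG$.
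\end{thm}

\noindent
For $p=1$, one simply has $\|G_n\|=(n+1)/2$. Together with Theorems \ref{T-LD} and \ref{T-LC}, these facts answer the question of Erd\H{o}s for the ERW.

\begin{cor}
If $d=1$ and $p\leq3/4$, then $\liminf\sqrt n\,|G_n|=0$ a.s. In all other cases, $\|G_n\|\to\infty$ a.s. In every case, $G_n=0$ only finitely often a.s.
\end{cor}

\subsection{Arbitrary step distributions}
Let $\mu$ be a probability measure on $\dR^d$ and let $0\leq a<1$. Take independent random variables $\xi_k$, $\chi_k$, $U_k$, where $\xi_k$ has law $\mu$, $\chi_k$ is Bernoulli with parameter $a$, and $U_k$ is as above. The step-reinforced random walk is defined by $X_1=\xi_1$ and, for $k\geq2$,
$$
X_k=\chi_kX_{U_k}+(1-\chi_k)\xi_k.
$$
If $\mu$ is uniform on the $2d$ unit vectors, this is the ERW with parameter $a$. If $a=0$, it is the ordinary random walk with step distribution $\mu$.

\begin{thm}
\label{T-G}
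Assume that $d\geq2$ and that the support of $\mu$ spans $\dR^d$. There is a constant $C=C(a,\mu)$ such that, for all $n\geq1$ and $\lambda\geq n^{-1/2}$,
\begin{equation}
\label{GB}
\dP\Bigl(\min_{n\leq m\leq2n}\|G_m\|\leq\lambda\sqrt n\Bigr)\leq C\lambda^{d-1}.
\end{equation}
Consequently,
\begin{equation}
\label{GT}
\sum_n\frac{\psi_n^{d-1}}{n}<\infty \quad\Longrightarrow\quad \lim_{n\to\infty}\frac{\|G_n\|}{\sqrt n\,\psi_n}=\infty \as
\end{equation}
\end{thm}

\noindent
Taking $\psi_n=(\log n)^{-2}$ and working in the linear span of the support, we obtain the following.

\begin{cor}
The conjecture \eqref{LW} of Lo and Wade is true. It also holds with any reinforcement parameter $0\leq a<1$.
\end{cor}

\begin{rem}
By \eqref{LD2}, the condition on $(\psi_n)$ in \eqref{GT} cannot be weakened. No such walk has a center of mass which escapes more slowly than that of the simple random walk. This is the analogue for $G_n$ of Kesten's theorem \cite{Kesten} on Erickson's conjecture for $S_n$.
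\end{rem}

\section{A local limit approach}
\label{S-LL}

In this section, $(S_n)$ is the ERW with $a\leq1/2$. The letters $c,C$ denote positive constants which depend only on the law of the walk and may change from line to line. We write $u\asymp v$ for $cv\leq u\leq Cv$. A sequence is negligible if it is $O(n^{-q})$ for every $q$. We put $a^+=\max(a,0)$ and
$$
\ell(x)=1\ \text{ if } a<1/2,\qquad \ell(x)=\log x\ \text{ if } a=1/2.
$$

For $2\leq k\leq n$, let
$$
\rho_{k,n}=\prod_{l=k}^{n-1}\Bigl(1+\frac al\Bigr)=\Bigl(\frac nk\Bigr)^a\Bigl(1+O\Bigl(\frac1k\Bigr)\Bigr),\qquad \tau_{k,n}=\sum_{l=k}^n\rho_{k,l},
$$
and $\veps_k=X_k-\dE[X_k|\cF_{k-1}]$. As in \cite{BL21}, iterating \eqref{DRIFT} gives, for $2\leq m\leq n$,
\begin{equation}
\label{DEC}
S_n=\rho_{m,n}S_m+\sum_{k=m+1}^n\rho_{k,n}\veps_k,\qquad
Y_n=Y_{m-1}+\tau_{m,n}S_m+\sum_{k=m+1}^n\tau_{k,n}\veps_k.
\end{equation}
In the critical regime, $S_n$ and $Y_n$ are asymptotically proportional. To separate them, we work with
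$$
Z_n=(P_n,V_n)=z_n(S_n,Y_n)\qquad\text{where}\qquad z_n(x,y)=\Bigl(\frac{y}{n^{3/2}},\ \frac{x}{\sqrt n}-\frac{3y}{2n^{3/2}}\Bigr).
$$
The coefficient of $\veps_k$ in $Z_n$ is the vector $w_{k,n}=z_n(\rho_{k,n},\tau_{k,n})$ of $\dR^2$. Comparing $\tau_{k,n}$ with an integral, we find
\begin{equation}
\label{W}
\sqrt n\,w_{k,n}=w\Bigl(\frac kn\Bigr)+O\Bigl(\frac1k\Bigl(\frac nk\Bigr)^{a^+}\Bigr),
\end{equation}
where $w=(w_1,w_2)$ is given by
$$
w_1(x)=\int_x^1\Bigl(\frac sx\Bigr)^ads,\qquad w_2(x)=x^{-a}-\frac32w_1(x).
$$
Note that $\|w(x)\|\leq Cx^{-a^+}$, and that $w(x)=\bigl(\frac23(x^{-1/2}-x),x\bigr)$ when $a=1/2$. Since $\|S_m\|\leq C\sqrt m\|Z_m\|$ and $\|Y_{m-1}\|\leq Cm^{3/2}\|Z_m\|$, we get from \eqref{DEC} and \eqref{W}
\begin{align}
\label{M1}
\|\dE[Z_n|\cF_m]\|&\leq C(m/n)^{1/2-a^+}\|Z_m\|,\\
\label{M2}
\|\dE[V_n|\cF_m]\|&\leq Cn^{-c}\|Z_m\|\qquad\text{if } \sqrt n\leq m\leq2\sqrt n.
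\end{align}
Indeed, \eqref{M2} follows from \eqref{M1} if $a<1/2$, while for $a=1/2$ its left-hand side is at most $C((m/n)^{3/2}+1/m)\|Z_m\|$.

\begin{lem}
\label{L-COV}
Let $\Gamma_{m,n}=d^{-1}\sum_{k=m+1}^nw_{k,n}w_{k,n}^T$. For $n$ large and $2\leq m\leq n/2$, we have in the sense of quadratic forms
$$
\Gamma_{m,n}\asymp\begin{pmatrix}\ell(n/m)&0\\0&1\end{pmatrix}.
$$
\end{lem}

\begin{proof}
The terms with $k>n/2$ sum to $d^{-1}\int_{1/2}^1ww^T+o(1)$. This integral is positive definite because $w_1$ and $w_2$ are linearly independent. Hence $\Gamma_{m,n}\geq cI_2$. If $a<1/2$, then $\Gamma_{m,n}$ is bounded by \eqref{W}. If $a=1/2$, then \eqref{W} shows that its first diagonal entry is $\sigma^2\log(n/m)+O(1)$ and that its other entries are bounded. The lemma follows in both cases.
\end{proof}

We also need to control the frequencies of the directions. For each of the $2d$ unit vectors $e$, let $D_k(e)=\#\{l\leq k:X_l=e\}-k/(2d)$. Then
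\begin{equation}
\label{NU}
\dP(X_{k+1}=e|\cF_k)=\frac1{2d}+\frac akD_k(e).
\end{equation}
Thus $D_n(e)$ has the same decomposition \eqref{DEC} as $S_n$, with martingale increments bounded by $1$. Moreover, $\sum_k\rho_{k,n}^2\leq Cn\log n$. By Azuma's inequality, the event
$$
\Omega_n=\Bigl\{\max_{k\leq n}\max_e|D_k(e)|\leq\sqrt n(\log n)^2\Bigr\}
$$
fails with negligible probability. On $\Omega_n$, we have $\|Z_n\|\leq C(\log n)^2$. The same inequality shows that, on $\Omega_m$ and for all $k\geq m$,
\begin{equation}
\label{AZ}
\dP\Bigl(\max_e|D_k(e)|>k^{3/4}\Bigm|\cF_m\Bigr)\leq C\exp(-k^{1/3}).
\end{equation}

Let $g_{m,n}$ be the density of $\cN(\dE[Z_n|\cF_m],\Gamma_{m,n}\otimes I_d)$, and let $\bar g_{m,n}$ be its marginal on the first $d$ coordinates. The following lemma is our main tool for the ERW.

\begin{lem}
\label{L-LLT}
Let $m$ be large and $2m\leq n\leq m^3$. On $\Omega_m$, for all admissible $x$ and $y$,
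\begin{align}
\label{LL2}
\bigl|n^{2d}\,\dP(S_n=x,Y_n=y|\cF_m)-4g_{m,n}(z_n(x,y))\bigr|&\leq Cm^{-1/5},\\
\label{LL1}
\bigl|n^{3d/2}\,\dP(Y_n=y|\cF_m)-2\bar g_{m,n}(y/n^{3/2})\bigr|&\leq Cm^{-1/5}.
\end{align}
\end{lem}

\begin{proof}
Let $\Lambda$ be the lattice generated by $2\pi\dZ^d$ and $(\pi,\ldots,\pi)$. Write $|t|_\Lambda$ for the distance from $t$ to $\Lambda$, and $\cD=\{t:|t|_\Lambda=\|t\|\}$. This cell has volume $(2\pi)^d/2$ and contains the ball of radius $\pi/2$ around the origin. For admissible $x,y$, Fourier inversion reads
\begin{equation}
\label{INV}
\dP(S_n=x,Y_n=y|\cF_m)=\frac{4}{(2\pi)^{2d}}\int_{\cD^2}e^{-i\langle s,x\rangle-i\langle t,y\rangle}\Phi(s,t)\,ds\,dt,
\end{equation}
where $\Phi$ is the characteristic function of $(S_n,Y_n)$ given $\cF_m$. Put $\zeta=(\sqrt n\,s,n^{3/2}t)$ and $\theta_k=\rho_{k,n}s+\tau_{k,n}t$, so that $\|\theta_k\|\leq C\|\zeta\|/\sqrt k$. The Gaussian counterpart of $\Phi$ is
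$$
\Psi(s,t)=\exp\Bigl(i\,\dE[\langle s,S_n\rangle+\langle t,Y_n\rangle|\cF_m]-\frac1{2d}\sum_{k=m+1}^n\|\theta_k\|^2\Bigr).
$$
By Lemma \ref{L-COV}, $|\Psi|\leq\exp(-c\|\zeta\|^2)$.

\smallskip\noindent
{\it Low frequencies.} By \eqref{NU} and Taylor's formula,
$$
\bigl|\dE[e^{i\langle\theta_k,\veps_k\rangle}|\cF_{k-1}]-e^{-\|\theta_k\|^2/(2d)}\bigr|\leq C\|\theta_k\|^2\max_e\frac{|D_{k-1}(e)|}{k}+C\|\theta_k\|^3.
$$
We replace the factors $e^{i\langle\theta_k,\veps_k\rangle}$ in $\Phi$ one at a time, starting from $k=n$. With \eqref{AZ}, this gives
\begin{equation}
\label{LOW}
|\Phi-\Psi|\leq C\sum_{k>m}\bigl(\|\zeta\|^2k^{-5/4}+\|\zeta\|^3k^{-3/2}\bigr)\leq C(1+\|\zeta\|^3)m^{-1/4}.
\end{equation}

\smallskip\noindent
{\it High frequencies.} Let $n'=\lfloor n/2\rfloor\geq m$. Let $J$ be the set of $k\in(n',n]$ such that $U_k\leq n'$ and $U_l\neq k$ for all $l\leq n$. It is independent of $\cF_{n'}$, and
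$$
\dP(k\in J)=\frac{n'}{k-1}\cdot\frac{k-1}{n-1}\geq\frac12.
$$
Condition on $\cF_{n'}$, on $J$ and on the steps $X_l$ with $l\leq n$, $l\notin J$. The indices $U_k$, $k\in J$, are then independent and uniform on $\{1,\ldots,n'\}$. Hence the steps $X_k$, $k\in J$, are independent with the common law $\nu=\dP(X_{n'+1}\in\cdot\,|\cF_{n'})$. If $\nu(e)\geq1/(4d)$ for all $e$, then
$$
1-|\hat\nu(\theta)|^2=\sum_{e,e'}\nu(e)\nu(e')\bigl(1-\cos\langle\theta,e-e'\rangle\bigr)\geq c|\theta|_\Lambda^2.
$$
Set $b_k=|s+(n-k+1)t|_\Lambda^2$. Since $Y_n=\sum_k(n-k+1)X_k$, we deduce from \eqref{NU} and \eqref{AZ} that
\begin{equation}
\label{HI0}
|\Phi|\leq\dE\Bigl[\exp\Bigl(-c\sum_{k\in J}b_k\Bigr)\Bigr]+C\exp(-cn^{1/3}).
\end{equation}

Let $s,t\in\cD$ and let $b$ be the average of $b_k$ over $(n',n]$. For an integer $1\leq l\leq n/4$, we have $|lt|_\Lambda\leq\sqrt{b_k}+\sqrt{b_{k+l}}$, and averaging over $k$ yields $|lt|_\Lambda\leq4\sqrt b$. Now $|lt|_\Lambda=l\|t\|$ if $l=1$ or if $l\|t\|\leq\pi/2$. Hence $\sqrt b\geq c\min(1,n\|t\|)$. In addition, $\|s\|\leq\sqrt b+n\|t\|$. As $b_k\leq C\min(1,\|s\|^2+n^2\|t\|^2)$, we conclude that
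$$
b\asymp\max_{n'<k\leq n}b_k\asymp\min(1,\|\zeta\|^2/n).
$$
The sum $\sum_{k\in J}b_k$ has mean at least $nb/4$, and changing one index $U_l$ alters $J$ by at most three elements. By the bounded differences inequality, this sum is at least $nb/8$ outside an event of probability $e^{-cn}$. Therefore \eqref{HI0} gives, on $\cD^2$,
\begin{equation}
\label{HI}
|\Phi|\leq\exp(-c\|\zeta\|^2)+C\exp(-cn^{1/3}).
\end{equation}

\smallskip\noindent
{\it Conclusion.} We subtract from \eqref{INV} the corresponding integral of $\Psi$ over $\dR^{2d}$, and note that $d\zeta=n^{2d}ds\,dt$. By \eqref{LOW}, the region $\|\zeta\|\leq\log n$ contributes at most $Cm^{-1/4}(\log n)^{2d+3}$ to the left-hand side of \eqref{LL2}. The rest is negligible by \eqref{HI} and the bound on $\Psi$. This proves \eqref{LL2}. The same argument with $s=0$ proves \eqref{LL1}.
\end{proof}

We record one consequence. Let $q_n(x)$ be the maximum of $\dP(S_n=x,Y_n=y)$ over $\|y\|\leq n^{3/2}$. Take $m=\lceil\sqrt n\rceil$. On $\Omega_m$, the vector $\dE[V_n|\cF_m]$ is bounded by \eqref{M2}. Lemmas \ref{L-COV} and \ref{L-LLT} then give
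$$
q_n(x)\leq Cn^{-2d}\bigl(\ell(n)^{-d/2}e^{-c\|x\|^2/n}+n^{-1/10}\bigr).
$$
We use this for $\|x\|\leq C\sqrt n(\log n)^2$. The sum of $q_n(x)$ over the other $x$ is at most $\dP(\Omega_n^c)$. Hence
\begin{equation}
\label{Q}
\sum_x(\sqrt n+\|x\|)\,q_n(x)\leq Cn^{(1-3d)/2}\ell(n)^{-d/2}.
\end{equation}

\appendix

\section{Three known results}
\label{A-K}

The first result is Theorem 4.1 of Zhang \cite{Zhang}, for unit step sizes and constant memory. It is used only for Theorems \ref{T-UD}, \ref{T-UC}, \ref{T-S} and for \eqref{LC3}. Put $\widetilde G_n=G_n$ if $a<1/2$, and $\widetilde G_n=G_n-n^aG$ if $a>1/2$.

\begin{thm}
\label{T-Z}
For $p<1$, the ERW can be constructed together with a standard Brownian motion $B$ of $\dR^d$ in such a way that the following holds a.s. If $a\neq1/2$, then for some $c>0$,
$$
\widetilde G_n=\frac{1}{n\sqrt d}\int_0^n\cX_t\,dt+o(n^{1/2-c}),
$$
where $\cX_t=t^a\int_0^ts^{-a}dB_s$ if $a<1/2$, and $\cX_t=-t^a\int_t^\infty s^{-a}dB_s$ if $a>1/2$. If $a=1/2$, then
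$$
G_n=\sigma\sqrt n\,B_{\log n}+O\bigl(\sqrt{n\log\log n}\bigr).
$$
\end{thm}

\noindent
The second consists of the tests of Kolmogorov and of Dvoretzky and Erd\H{o}s, see \cite{DE} and \cite[Section 4.12]{IM}.

\begin{thm}
\label{T-BM}
Let $\phi$ be a positive nondecreasing function. Almost surely, $\|B_t\|\geq\sqrt t\,\phi(t)$ for arbitrarily large $t$ if and only if $\int^\infty\phi(t)^de^{-\phi(t)^2/2}\,dt/t=\infty$. Let $d\geq3$ and let $\psi$ be a positive nonincreasing function. Almost surely, $\|B_t\|\leq\sqrt t\,\psi(t)$ for arbitrarily large $t$ if and only if $\int^\infty\psi(t)^{d-2}\,dt/t=\infty$.
\end{thm}

\noindent
The third consists of the inequalities of Kolmogorov--Rogozin and of Esseen, see \cite{Esseen}. For a real random variable $W$, let $Q(W,r)=\sup_x\dP(x\leq W\leq x+r)$.

\begin{thm}
If the $W_i$ are independent real random variables and $0<r_i\leq r$, then
\begin{equation}
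\label{KR}
Q\Bigl(\sum_iW_i,r\Bigr)\leq Cr\Bigl(\sum_ir_i^2\bigl(1-Q(W_i,r_i)\bigr)\Bigr)^{-1/2}
\end{equation}
with an absolute constant $C$. For any random vector $W$ of $\dR^d$ and any $r>0$,
\begin{equation}
\label{ES}
\sup_x\dP(\|W-x\|\leq r)\leq C_d\,r^d\int_{\|t\|\leq1/r}\bigl|\dE[e^{i\langle t,W\rangle}]\bigr|\,dt.
\end{equation}
\end{thm}

\section{Proofs of the upper envelope results}
\label{A-U}

\subsection{The diffusive and superdiffusive regimes}
Let $\omega=|a-1/2|>0$. The process $O_t=e^{-t/2}\cX_{e^t}$ is a stationary Ornstein--Uhlenbeck process with covariance $e^{-\omega|t-s|}I_d/(2\omega)$. Theorem \ref{T-Z} becomes
\begin{equation}
\label{XI}
\frac{\widetilde G_n}{\sigma\sqrt n}=\Xi_{\log n}+o(n^{-c})\quad\text{a.s.}\qquad\text{where}\qquad \Xi_t=\frac1{\sigma\sqrt d}\int_0^\infty e^{-3s/2}O_{t-s}\,ds.
\end{equation}
In both regimes, $\sigma^{-2}=3d\omega(\omega+3/2)$. It follows that $\Xi$ is a stationary Gaussian process with $C^1$ paths, whose coordinates are independent with variance $1$ and correlation
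$$
r(t)=\frac{3e^{-\omega t}-2\omega e^{-3t/2}}{3-2\omega},\qquad t\geq0,
$$
extended by continuity to $\omega=3/2$. In particular, $0<r(t)\leq Ce^{-ct}$ and $1-r(t)\geq c\min(1,t^2)$. Integral tests for such processes are classical \cite{Albin}, \cite{Watanabe}. We include a proof of the one that we need.

\begin{proof}[Proof of Theorem \ref{T-UD} and of the first part of Theorem \ref{T-S}]
Let $F(u)=u^{d-1}e^{-u^2/2}$ and $T(u)=\dP(\|\Xi_0\|>u)$, so that $T(u)\asymp F(u)/u$ for $u\geq1$. Let $u_k=\phi_{\lceil e^k\rceil}$. The series in \eqref{UD} converges if and only if $\sum F(u_k)$ does. Put
$$
M_k=\max_{k\leq t\leq k+1}\|\Xi_t\|,\qquad M'_k=\max_{e^k\leq n\leq e^{k+1}}\frac{\|\widetilde G_n\|}{\sigma\sqrt n}.
$$
By stationarity, the maximum of $\|\Xi'_t\|$ over $[k,k+1]$ is $O(k)$ a.s. Hence \eqref{XI} gives $M_k-M'_k=O(e^{-ck})$ a.s. We shall also use that $F(u\pm1/u)\asymp F(u)$ for $u\geq2$.

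\smallskip\noindent
{\it Convergence.} For $u\geq2$, let $h(x)=\min(1,u(x-u+1/u)^+)$. As $\Xi'_t$ is independent of $\Xi_t$,
$$
\dP(M_k\geq u)\leq\dE\Bigl[\max_{0\leq t\leq1}h(\|\Xi_t\|)\Bigr]\leq T(u-1/u)\bigl(1+u\,\dE\|\Xi'_0\|\bigr)\leq CF(u).
$$
If $\sum F(u_k)<\infty$, this remains true when $u_k$ is replaced by $\min(u_k,2\sqrt{\log k})$. After this replacement, the Borel--Cantelli lemma shows that eventually $M_k<u_k-1/u_k$, and hence $M'_k<u_k$.

\smallskip\noindent
{\it Divergence.} Suppose that $\sum F(u_k)=\infty$. We must show that $M'_k\geq u_{k+1}$ i.o. Let $v_k$ be the point of $[\sqrt{\log k},2\sqrt{\log k}]$ closest to $u_{k+1}$. This sequence is nondecreasing, and $\sum F(v_k)=\infty$. Indeed, either $v_k\leq u_{k+1}$ eventually, or $v_k=\sqrt{\log k}$ infinitely often. In the second case, the eventually monotone sequence $F(v_k)$ is not $o(1/k)$. By the convergence part, $M'_k<2\sqrt{\log k}$ eventually, so it suffices to prove that $M'_k>v_k$ i.o. Replacing $v_k$ by $v_k+1/v_k$, it suffices to prove that $M_k>v_k$ i.o.

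Consider the grid of points $t=k+i/\lceil v_k\rceil$, with $k$ large and $0\leq i<\lceil v_k\rceil$, and the events $A_t=\{\|\Xi_t\|>v_k\}$. We have $\sum_t\dP(A_t)=\infty$. Fix a grid point $t\in[k,k+1)$ and put $u=v_k$. For a later grid point $t'$, write $r=r(t'-t)$ and $\Xi_{t'}=r\Xi_t+\sqrt{1-r^2}\,N$, where $N$ is standard Gaussian and independent of $\Xi_t$. On $A_t\cap A_{t'}$, either $\|\Xi_t\|>u+(1-r)u/2$ or $\|N\|^2\geq(1-r)u^2/8$. Therefore
$$
\dP(A_t\cap A_{t'})\leq C\,\dP(A_t)\exp\bigl(-c(1-r)u^2\bigr).
$$
There are at most $Cu^2$ grid points in $(t,t+u]$, and the $i$-th one is at distance at least $ci/u$ from $t$. The sum of $\dP(A_t\cap A_{t'})$ over these points is thus at most
$$
C\,\dP(A_t)\sum_{i\leq Cu^2}\exp\bigl(-c\min(i^2,u^2)\bigr)\leq C\,\dP(A_t).
$$
For $t'>t+u$, the expansion in Hermite polynomials bounds the covariance of the two indicators by $r\sqrt{\dP(A_t)\dP(A_{t'})}\leq r\,\dP(A_t)$. Since $v_{k+l}\leq C(u+l)$, these terms also sum to at most $C\,\dP(A_t)$. The variance of each partial sum of $\sum_t\rI_{A_t}$ is therefore at most $C$ times its mean. By Chebyshev's inequality, this series diverges a.s.
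\end{proof}

\subsection{The critical regime}

\begin{proof}[Proof of Theorem \ref{T-UC}]
The oscillation of $B$ over $[\log n,\log(n+1)]$ tends to zero a.s. With $n=\lfloor e^t\rfloor$, Theorem \ref{T-Z} thus gives, as $t\to\infty$,
\begin{equation}
\label{CRA}
\frac{\|G_n\|}{\sigma\sqrt{n\log n}}=\frac{\|B_t\|}{\sqrt t}+o(t^{-1/4}) \as
\end{equation}
Let $\phi(t)=\phi_{\lfloor e^t\rfloor}$. The series of the theorem and the first integral of Theorem \ref{T-BM} converge together. By \eqref{CRA} and the law of iterated logarithm for $B$, we may assume that $2\leq\phi(t)\leq2\sqrt{\log\log t}$ for large $t$. The functions $\phi\pm1/\phi$ are then nondecreasing, and their integrals converge together with that of $\phi$. We apply Theorem \ref{T-BM} to them and conclude by \eqref{CRA}.
\end{proof}

\section{Proofs of the lower envelope results}
\label{A-L}

\subsection{The diffusive and critical regimes}
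We use the notation of Section \ref{S-LL}. Let $\kappa=1$ and $R_n=\sqrt n$ if $d=1$, and let $\kappa=d-1$ and $R_n=n^{3/2}$ if $d\geq2$. Put $\Omega_n^*=\Omega_n\cap\{\|Z_n\|\leq1\}$.

\begin{lem}
For $m$ large and $m^{-1/4}\leq\lambda\leq1$,
\begin{gather}
\label{HU}
\dP\Bigl(\min_{m\leq n\leq2m}\|Y_n\|\leq\lambda R_m\Bigr)\leq C\lambda^\kappa\ell(m)^{-d/2},\\
\label{HL}
\dP\Bigl(\min_{2m\leq n\leq4m}\|Y_n\|\leq\lambda R_m\Bigm|\cF_m\Bigr)\geq c\lambda^\kappa\qquad\text{on }\Omega_m^*.
\end{gather}
\end{lem}

\begin{proof}
Let $r=\lambda R_m\geq1$. By \eqref{Q}, for $m\leq n\leq2m$,
\begin{equation}
\label{ONE}
\dP(\|Y_n\|\leq r)\leq Cr^dm^{-3d/2}\ell(m)^{-d/2}.
\end{equation}
For $d=1$, we get \eqref{HU} by summing over $n$. For $d\geq2$, we use \eqref{ONE} only at time $m$. If the ball is first entered at a time $n>m$, then $r-\|S_n\|<\|Y_n\|\leq r$. Given $S_n=x$, this leaves at most $Cr^{d-1}(1+\|x\|)$ values for $Y_n$. By \eqref{Q}, such an entrance has probability at most
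$$
Cr^{d-1}m^{(1-3d)/2}\ell(m)^{-d/2}=C\lambda^{d-1}m^{-1}\ell(m)^{-d/2},
$$
and \eqref{HU} follows.

We now prove \eqref{HL}, writing coordinates as superscripts. Let $\lambda'=\lambda$ if $d=1$ and $\lambda'=1$ otherwise. For $2m\leq n\leq4m$ and a constant $K$, let $E_n$ be the event that
$$
S_n^{(1)}\geq K\sqrt m,\qquad 0<Y_n^{(1)}\leq\lambda'\sqrt m,\qquad |Y_n^{(i)}|\leq\lambda m^{3/2}/d\quad(2\leq i\leq d).
$$
On $E_n$ we have $\|Y_n\|\leq r$. Let $E'_n$ be the event that $E_n$ holds and that $S_l^{(1)}>\sqrt m$ for all $n\leq l\leq4m$. On this range, $\rho_{n,l}\asymp1$ and $S_l^{(1)}/\rho_{n,l}$ is a martingale with bounded increments. By Doob's inequality, we can fix $K$ such that $\dP(E'_n|\cF_n)\geq1/2$ on $E_n$. On $E'_n$, we have $Y_l^{(1)}>\sqrt m$ for $n<l\leq4m$. The events $E'_n$ are therefore disjoint.

At least $cm^{d/2}\lambda'\sqrt m(\lambda m^{3/2})^{d-1}$ admissible pairs $(x,y)$ with $\|x\|\leq2K\sqrt m$ realize $E_n$. On $\Omega_m^*$, Lemma \ref{L-COV} and \eqref{M1} show that $g_{m,n}(z_n(x,y))\geq c$ for all these pairs. By \eqref{LL2}, $\dP(E_n|\cF_m)\geq c\lambda^\kappa/m$. Summing the probabilities of the $E'_n$ gives \eqref{HL}.
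\end{proof}

The next lemma shows that $\Omega_m^*$ occurs often enough. Put $\beta_j=\ell(2^j)^{-d/2}$ and $A_j=\Omega^*_{2^j}$ for $j\geq1$.

\begin{lem}
\label{L-DIV}
Let $(h_j)$ be a nonincreasing sequence in $[0,1]$ with $\sum h_j\beta_j=\infty$. Then $\sum h_j\rI_{A_j}=\infty$ a.s.
\end{lem}

\begin{proof}
Fix $N\geq2$ and $H\in\cF_N$ with $\dP(H)>0$. Below, the constants $c,C$ do not depend on $N$ or $H$, but the indices $i,j$ are larger than some $j_0$ which may depend on them. The number of admissible pairs with $\|z_n(x,y)\|\leq1$ is of order $n^{2d}$.

Let $n=2^j$ and $m=2^{\lceil j/2\rceil}$. By \eqref{DEC}, \eqref{M1} and Lemma \ref{L-COV}, we have $\dE[\|Z_m\|^2|H]\leq C\ell(m)$. Given $H$, with probability at least $1/2$, the event $\Omega_m$ thus holds and $\|Z_m\|^2\leq C\ell(m)$. In that case, \eqref{M1}, \eqref{M2} and Lemma \ref{L-COV} show that $g_{m,n}\geq c\beta_j$ on the unit ball. By \eqref{LL2},
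\begin{equation}
\label{FM}
\dP(A_j|H)\geq c\beta_j.
\end{equation}
Next, let $i<j$ and take instead $m=2^{\max(i,\lceil j/2\rceil)}$. Lemmas \ref{L-COV} and \ref{L-LLT} give $\dP(A_j|\cF_m)\leq C\beta_{j-i}$ on $\Omega_m$. Since $\dP(\Omega_m^c)\leq C2^{-j}$,
\begin{equation}
\label{SM}
\dP(A_i\cap A_j|H)\leq C\beta_{j-i}\,\dP(A_i|H)+C2^{-j}/\dP(H).
\end{equation}

Let $T_k=\sum_{j_0<j\leq k}h_j\rI_{A_j}$. Using \eqref{SM} and $h_j\leq h_{j-i}$, we obtain
$$
\dE[T_k^2|H]\leq C\,\dE[T_k|H]\Bigl(1+\sum_{j\leq k}h_j\beta_j\Bigr)+\frac{C}{\dP(H)}.
$$
By \eqref{FM}, $\dE[T_k|H]$ tends to infinity, and the right-hand side is at most $C\,\dE[T_k|H]^2$ for large $k$. The Paley--Zygmund inequality shows that $\sum h_j\rI_{A_j}$ diverges with probability at least $c$ given $H$. As $N$ and $H$ are arbitrary, L\'evy's zero-one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-LD}, and of Theorem \ref{T-LC} for $d\leq2$]
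In all these cases, the claim is that almost surely
\begin{equation}
\label{UNI}
\|Y_n\|\leq\psi_nR_n\io \iff \sum_n\frac{\psi_n^\kappa}{n\,\ell(n)^{d/2}}=\infty.
\end{equation}
Since $\sum\beta_j=\infty$ here, we may assume that $\psi_n\leq1$. Let $h_j=(\psi_{2^{j+2}})^\kappa$. The series in \eqref{UNI} converges if and only if $\sum h_j\beta_j$ does.

If it converges, we apply \eqref{HU} with $m=2^j$ and $\lambda=\max(3\psi_m,m^{-1/4})$, and conclude by the Borel--Cantelli lemma.

If it diverges, let $A'_j\in\cF_{2^{j+2}}$ be the event in \eqref{HL} for $m=2^j$ and $\lambda=\psi_{4m}$. Whether or not $\lambda\geq m^{-1/4}$, we have for large $j$
$$
\dP(A'_j|\cF_{2^j})\geq c\bigl(h_j\rI_{A_j}-2^{-j/4}\bigr).
$$
By Lemma \ref{L-DIV}, these conditional probabilities have an infinite sum a.s. The conditional Borel--Cantelli lemma, applied to even and to odd $j$ separately, shows that $A'_j$ occurs i.o. This proves \eqref{UNI}.
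\end{proof}

\begin{proof}[Proof of Theorem \ref{T-LC} for $d\geq3$]
By Theorem \ref{T-BM}, $\|B_t\|>t^{1/4}$ for all large $t$. The error in \eqref{CRA} is thus of smaller order than the main term. We apply Theorem \ref{T-BM} to constant multiples of $\psi(t)=\psi_{\lfloor e^t\rfloor}$ and obtain \eqref{LC3}.
\end{proof}

\subsection{The superdiffusive regime}

\begin{proof}[Proof of the second part of Theorem \ref{T-S}]
The law of $\Xi$ in \eqref{XI} is the same for the parameters $a$ and $1-a$, and the ERW with parameter $1-a$ is diffusive. By Theorem \ref{T-LD}, the norm of its center of mass eventually exceeds $\sqrt n/(\log n)^2$. Hence $\|\Xi_{\log n}\|\geq c/(\log n)^2$ eventually, and the error in \eqref{XI} is $o(\|\Xi_{\log n}\|)$ for both parameters. The test \eqref{LD2} is insensitive to constant factors. It therefore passes from the diffusive center of mass to $\sqrt n\,\Xi_{\log n}$, and then to $G_n-n^aG$.
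\end{proof}

\subsection{Arbitrary step distributions}
We now work under the assumptions of Theorem \ref{T-G}. If $\mu$ is carried by an affine hyperplane, this hyperplane avoids the origin. Then $\|G_n\|\geq cn$ and the theorem is clear. We exclude this case. No coordinate of $\xi_1$ is then a.s.\ constant, and we can fix $L\geq1$ such that
\begin{equation}
\label{PD}
\dE\bigl[(\xi_1-\xi_2)(\xi_1-\xi_2)^T\rI_{\{\|\xi_1-\xi_2\|\leq L\}}\bigr]\quad\text{is positive definite.}
\end{equation}
It is enough to prove \eqref{GB} for large $n$ and $\lambda\leq1/2$.

Call a time $k\in(n/2,n]$ free if $\chi_k=0$ and $U_l\neq k$ for all $l\leq2n$. This has probability $(1-a)(k-1)/(2n-1)$. Let $N=\lfloor(1-a)n/100\rfloor$, and let $H$ be the event that there are at least $7N$ free times. By the bounded differences inequality, $\dP(H^c)\leq e^{-cn}$. On $H$, let $k_1<\cdots<k_{7N}$ be the first free times.

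We resample the steps at these times. Let $\eta=(\eta_1,\ldots,\eta_{7N})$ be a sample of $\mu$, independent of the original walk. For $i\leq3N$, put
$$
\delta_i=\eta_i-\eta_{i+3N}\qquad\text{and, on $H$,}\qquad g_i=k_{i+3N}-k_i\in[3N,n].
$$
Define three sets of indices,
$$
J_1=\{i\leq N:\|\delta_i\|\leq L\},\quad J_2=\{N<i\leq2N:\|\delta_i\|\leq L\},\quad J_3=\{2N+1,\ldots,3N\}.
$$
Take fair signs $\epsilon_i$ and a uniform permutation $\pi$ of $\{6N+1,\ldots,7N\}$, independent of each other and of the rest. On $H$, we first put the value $\eta_i$ at time $k_i$ for every $i\leq7N$. Next, for each $i\in J_1\cup J_2\cup J_3$ with $\epsilon_i=-1$, we exchange the values at times $k_i$ and $k_{i+3N}$. Finally, for $i>6N$, we move $\eta_i$ to time $k_{\pi(i)}$. Given all the $\chi_l$ and $U_l$, the new values again form a sample of $\mu$, independent of the other $\xi_k$. No step up to time $2n$ copies them. Hence the new walk has the same law as the original one up to time $2n$, and their steps agree on $(n,2n]$.

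From now on, $S_m$ and $Y_m$ refer to the new walk and $X_k$ to the original steps. Let $\cG$ be generated by $\eta$ and all the $\xi_k,\chi_k,U_k$. On $H$, for $n\leq m\leq2n$, the position $S_m$ is $\cG$-measurable and
\begin{equation}
\label{SPLIT}
Y_m=\Upsilon_m+W_1+W_2+W_3+W_4,
\end{equation}
where $\Upsilon_m$ is $\cG$-measurable and
$$
W_s=\frac12\sum_{i\in J_s}\epsilon_ig_i\delta_i\quad(s=1,2,3),\qquad W_4=-\sum_{i>6N}k_{\pi(i)}\eta_i.
$$
These four vectors do not depend on $m$, and they are independent given $\cG$. Put $\gamma_m=\Upsilon_m+W_3+W_4$, so that $\gamma_m-\gamma_{m-1}=S_m$.

\begin{lem}
\label{L-CR}
Let $C_j(y)$ be the number of $m\in(n,2n]$ such that $y$ lies strictly between the $j$-th coordinates of $\gamma_{m-1}$ and $\gamma_m$. Then $\dE[C_j(y)\rI_H]\leq C$ for all $j\leq d$ and $y\in\dR$.
\end{lem}

\begin{proof}
We keep only the $j$-th coordinate of every vector, without changing the notation. Let $[\alpha,\beta]$ be the smallest interval containing $\eta_{6N+1},\ldots,\eta_{7N}$, and let $u=\beta-\alpha$. Since $\dP(u=0)\leq Ce^{-cn}$ and $C_j(y)\leq n$, we may work on $\{u>0\}$.

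\smallskip\noindent
{\it Step 1. Crossings at high speed.} Let $f$ be the projection of $\dR$ onto $[\alpha,\beta]$, and let $\bar f$ and $v^2$ be its mean and variance under $\mu$. Put
$$
S'_m=\sum_{k=1}^m(f(X_k)-\bar f),\qquad \Delta=\max_{n\leq m\leq2n}|S'_m-\rho_{n,m}S'_n|,
$$
where $\rho_{n,m}=\prod_{l=n}^{m-1}(1+a/l)\in[1,2]$. Each $X_k$ has law $\mu$ and is independent of $\eta$. Given $\eta$, the sequence $S'_m/\rho_{n,m}$ is a martingale whose increments have second moment at most $v^2$. Let $K$ be the number of $m\in(n,2n]$ with $X_m\notin[\alpha,\beta]$. Doob's inequality and the exchangeability of $X_m,\eta_{6N+1},\ldots,\eta_{7N}$ give
\begin{equation}
\label{DK}
\dE[\Delta|\eta]\leq4v\sqrt n,\qquad \dE[K]\leq\frac{2n}{N+1}\leq C.
\end{equation}
For $n\leq m\leq2n$, we have $|S_m-F_m|\leq\Delta$, where
$$
F_m=S_n+(m-n)\bar f+(\rho_{n,m}-1)S'_n+\sum_{k=n+1}^m(X_k-f(X_k)).
$$
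The sequence $\rho_{n,m}$ is concave in $m$, and the last sum changes value $K$ times. Hence $(n,2n]$ splits into at most $K+1$ intervals on which $F_m$ is convex or concave. The sets $\{F_m>\Delta\}$ and $\{F_m<-\Delta\}$ thus consist of at most $4(K+1)$ intervals in total. On each of them $S_m$ has a constant sign, so that $y$ is crossed at most once. At any other crossing, $|\gamma_m-y|\leq|S_m|\leq2\Delta$. Consequently,
\begin{equation}
\label{CR1}
C_j(y)\leq4(K+1)+\sum_{m=n+1}^{2n}\rI_{\{|\gamma_m-y|\leq2\Delta\}}.
\end{equation}

\smallskip\noindent
{\it Step 2. Anti-concentration.} In this step we condition on $\cG$. We claim that
\begin{equation}
\label{AC}
Q(W_3+W_4,u)\leq\frac{C}{n\sqrt{1+\Theta}}\qquad\text{where}\qquad \Theta=\sum_{i\in J_3}\min\Bigl(1,\frac{\delta_i^2}{u^2}\Bigr).
\end{equation}
One of the two closed halves of $[\alpha,\beta]$ contains $\eta_i$ for at least $N/2$ indices $i>6N$. By symmetry, suppose that it is the lower half. Let $I$ be the set of these indices, and choose $i^*>6N$ with $\eta_{i^*}=\beta$. Condition further on the values of $\pi$ outside $I\cup\{i^*\}$ and on the relative order of its values on $I$. The rank of $\pi(i^*)$ among the values on $I\cup\{i^*\}$ is then uniform, and it determines $\pi$.

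Raising this rank by one exchanges $\beta$ with some $\eta_i$, $i\in I$, at two times $k<k'$. This decreases $W_4$ by $(k'-k)(\beta-\eta_i)$, which lies between $u/2$ and $(k'-k)u$. Thus $W_4$ is uniform on more than $N/2$ points which are $u/2$-separated and lie in an interval of length $un$. For $W_3+W_4$ to fall in a given interval of length $u$, the variable $W_3$ must fall in a fixed interval of length $2un$, and then at most three values of $W_4$ are possible. Hence
$$
Q(W_3+W_4,u)\leq\frac6N\,Q(W_3,2un).
$$
We apply \eqref{KR} to the nonzero terms of $W_3$, with $r=2un$ and $r_i=\min(r,g_i|\delta_i|/2)$. Each such term has concentration $1/2$ at scale $r_i$, and $g_i\geq cn$. This gives $Q(W_3,2un)\leq\min(1,C\Theta^{-1/2})$, which proves \eqref{AC}.

\smallskip\noindent
{\it Step 3. Averaging.} The variable $\Delta$ is $\cG$-measurable. By \eqref{AC}, the conditional expectation given $\cG$ of the sum in \eqref{CR1} is at most $C(1+\Delta/u)(1+\Theta)^{-1/2}$. In view of \eqref{DK}, it remains to bound the expectation of
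\begin{equation}
\label{LAST}
(1+v\sqrt n/u)(1+\Theta)^{-1/2}.
\end{equation}
Given $\alpha$ and $\beta$, the variable $\Theta$ is a sum of $N$ independent terms in $[0,1]$. Let $\theta$ be its conditional mean. Since $|f(x)-f(x')|\leq\min(u,|x-x'|)$, we have $\theta\geq2Nv^2/u^2$. By Chebyshev's inequality, $\Theta<\theta/2$ has conditional probability at most $4/\theta$. Hence
$$
\dE\bigl[(1+\Theta)^{-1/2}\bigm|\alpha,\beta\bigr]\leq C(1+\theta)^{-1/2}\leq C(1+v\sqrt n/u)^{-1}.
$$
The expectation of \eqref{LAST} is therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-G}]
Let $R=n^{3/2}$ and $r=2\lambda R\in[n,R]$. The event in \eqref{GB} implies that $\|Y_m\|\leq r$ for some $m\in[n,2n]$. Let $H'\in\cG$ be the event that $H$ holds and that $\sum_{i\in J_s}\delta_i\delta_i^T\geq cnI_d$ for $s=1,2$. For $c$ small enough, \eqref{PD} and Hoeffding's inequality show that $H'$ fails with exponentially small probability, which is at most $C\lambda^{d-1}$.

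We work on $H'$, conditionally on $\cG$. For $s=1,2$ and $\|t\|\leq1/(Ln)$,
$$
\bigl|\dE[e^{i\langle t,W_s\rangle}|\cG]\bigr|=\prod_{i\in J_s}\bigl|\cos(g_i\langle t,\delta_i\rangle/2)\bigr|\leq\exp(-cR^2\|t\|^2).
$$
By \eqref{ES} with radius $2Lr$, the vector $W_s$ falls in any given ball of radius $2r$ with probability at most $C\lambda^d$. By Hoeffding's inequality, $\|W_s\|\geq tR$ has probability at most $Ce^{-ct^2}$ for $t\geq0$. If $\|W_1+W_2+x\|\leq2r$, then one of $W_1,W_2$ has norm at least $\|x\|/2-r$, and the other lies in a ball of radius $2r$ determined by the first. Hence, for all $x\in\dR^d$,
\begin{equation}
\label{BALL}
\dP(\|W_1+W_2+x\|\leq2r\,|\,\cG)\leq C\lambda^d\exp(-c\|x\|^2/R^2).
\end{equation}

For $z\in\dZ^d$, let $\Pi_z$ be the projection onto the cube $R(z+[0,1]^d)$. It acts coordinate by coordinate, so that the $\ell^1$ length of the projected path is
$$
\mathcal L_z=\sum_{m=n+1}^{2n}\|\Pi_z\gamma_m-\Pi_z\gamma_{m-1}\|_1=\sum_{j=1}^d\int_{Rz_j}^{R(z_j+1)}C_j(y)\,dy.
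$$
Lemma \ref{L-CR} gives $\dE[\mathcal L_z\rI_H]\leq CR$. Go through the points $\gamma_m$ of this cube in chronological order. Select the first one, and then each point at distance more than $r$ from the last selected point. At most $1+\mathcal L_z/r$ points are selected, and every $\gamma_m$ in the cube is within distance $r$ of one of them.

If $\|Y_m\|\leq r$, then by \eqref{SPLIT} some selected point $x$ of some cube satisfies $\|W_1+W_2+x\|\leq2r$. The path $\gamma$ is independent of $(W_1,W_2)$ given $\cG$. Therefore \eqref{BALL} yields
$$
\dP\Bigl(H'\cap\Bigl\{\min_{n\leq m\leq2n}\|Y_m\|\leq r\Bigr\}\Bigr)\leq C\lambda^d\sum_{z\in\dZ^d}e^{-c\|z\|^2}\Bigl(1+\frac{CR}{r}\Bigr)\leq C\lambda^{d-1},
$$
which proves \eqref{GB}. Finally, for any constant $A$, we apply \eqref{GB} with $n=2^j$ and $\lambda=\max(A\psi_n,n^{-1/2})$. The Borel--Cantelli lemma then gives \eqref{GT}.
\end{proof}

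\section{Proofs of the local limit theorems}
\label{A-LLT}

\begin{proof}[Proof of Theorems \ref{T-LLD} and \ref{T-LLC}]
Let $m=\lceil\sqrt n\rceil$. Let $v_n\ell(n)$ be the first diagonal entry of $\Gamma_{m,n}$, and let $\bar P_n=\dE[P_n|\cF_m]/\sqrt{\ell(n)}$. Taking expectations in \eqref{LL1}, we get uniformly over admissible $y$
\begin{equation}
\label{FIN}
(n^3\ell(n))^{d/2}\,\dP(Y_n=y)=2\,\dE\Bigl[f_{v_n}\Bigl(\frac{y}{\sqrt{n^3\ell(n)}}-\bar P_n\Bigr)\Bigr]+o(1).
\end{equation}
In the diffusive regime, $v_n\to d^{-1}\int_0^1w_1^2=\sigma^2$ by \eqref{W}, and $\bar P_n\to0$ in probability by \eqref{M1}.

In the critical regime, $v_n\to\sigma^2/2$, while \eqref{DEC} and \eqref{W} give $\bar P_n=2S_m/(3\sqrt{m\log n})+o(1)$. It is proved in \cite{BL19} that $S_m/\sqrt{m\log m}$ converges in law to $\cN(0,I_d/d)$. Hence $\bar P_n$ converges in law to $\cN(0,\sigma^2I_d/2)$.

In both regimes, the translates of the $f_{v_n}$ are uniformly bounded and uniformly Lipschitz. We can therefore pass to the limit in \eqref{FIN} uniformly in $y$, and the limiting density is $f_{\sigma^2}$.
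\end{proof}

\end{document}
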